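# Suppression of blow-up at arbitrary mass for the 3D Patlak–Keller–Segel–Navier–Stokes system near Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Wang and Wang proved global existence for the Patlak–Keller–Segel–Navier–Stokes system on $\mathbb T\times\mathbb R\times\mathbb T$ near a strong Couette flow $(Ay,0,0)$. They require the cell mass to be below $\frac{24}5\pi^2$. They also require the velocity perturbation, and the $z$-dependent part of the $x$-averaged density, to be $O(A^{-\epsilon_0})$ with $\epsilon_0>\frac13$. We remove the mass restriction and replace the smallness assumptions by a single $L^2$ condition independent of $A$. The $x$-dependent modes may be as large as $A^{1/13}$, and they eventually decay at a rate proportional to $A$.

## 1. Introduction

Let $\Omega=\mathbb T\times\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. We study

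$$
\begin{cases}
\partial_tn+Ay\,\partial_xn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad -\Delta c+c=n,\\
\partial_tu+Ay\,\partial_xu+Au_2e_1+u\cdot\nabla u+\nabla p=\Delta u+ne_2,\qquad \nabla\cdot u=0,
\end{cases}\tag{1.1}
$$

with data $(n^{\rm in},u^{\rm in})$ and mass $M=\|n^{\rm in}\|_{L^1}$. This is the system of [1] before the time rescaling used there. We write $\bar\varphi$ for the average in $x$, $\tilde\varphi=\varphi-\bar\varphi$, and $\Pi\varphi$ for the average in $(x,z)$. The $L^2$ norm is denoted by $\|\cdot\|$.

### Previous results

Without a background flow, the three-dimensional coupled system can blow up (Li–Zhou [7]). Suppression of blow-up by a prescribed shear goes back to Bedrossian–He [5].

To our knowledge, the best result for (1.1) is that of Cui–Wang–Wang [1]. For $0\le n^{\rm in}\in L^1\cap H^2$ and large $A$, they prove global existence if

$$
M<\tfrac{24}5\pi^2,\qquad \|u^{\rm in}\|_{H^2}+\|\bar n^{\rm in}-\Pi n^{\rm in}\|\le CA^{-\epsilon_0},\quad \epsilon_0>\tfrac13 .\tag{1.2}
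$$

They suggest $16\pi^2$ as the critical mass.

Cui–Wang–Wang–Wei [2] later reached $M<16\pi^2$ for a variant posed on a shear-periodic box, with force $ne_1$. They assume that $\|\bar u_2^{\rm in}\|_{H^2}+\|\bar u_3^{\rm in}\|_{H^1}$ is small, independently of $A$. They also construct blow-up, from data concentrated in $(y,z)$, for every $M>16\pi^2$. In that variant the density does not directly force $\bar u_2$, the component responsible for the lift-up effect. The finite-channel results of [3] require a mass restriction or logistic damping.

For $n=0$, Wei–Zhang [4] proved stability when $\|u^{\rm in}\|_{H^2}\le c_0$. In the time variable of (1.1), the decay rate for the $x$-dependent modes in [1, 2, 4] is of order $A^{2/3}$.

### Main result

**Theorem.** For every $K\ge1$ there are positive constants $\varepsilon,A_0,c_K,C_K$, depending only on $K$, with the following property. Let $A\ge A_0$, let $0\le n^{\rm in}\in L^1\cap L^2$, and let $u^{\rm in}\in H^2$ be divergence free. Assume

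$$\|n^{\rm in}\|_{L^1}+\|\bar n^{\rm in}\|+\|\bar u^{\rm in}\|_{H^2}\le K,\tag{H1}$$

$$\|\bar n^{\rm in}-\Pi n^{\rm in}\|+\|\bar u_2^{\rm in}\|\le\varepsilon,\tag{H2}$$

$$B:=\|\tilde n^{\rm in}\|+\|\tilde u^{\rm in}\|_{H^2}\le A^{1/13}.\tag{H3}$$

Then the strong solution of (1.1) is global. For all $t\ge0$,

$$
\|\bar n(t)\|\le C_K(1+t)^{-1/4},\qquad \|(\bar u_2,\bar u_3)(t)\|_{H^1}+A^{-1}\|\bar u_1(t)\|\le C_K,\tag{1.3}
$$

and, with an absolute constant $C$,

$$
\|\tilde n(t)\|+\|\tilde u(t)\|\le CB\exp\Big(-\tfrac1{16}A^{2/3}t-c_KAt\min(t,1)^{2/3}\Big).\tag{1.4}
$$

If $n^{\rm in}\in H^2$, then $(n,u)\in C([0,\infty);H^2)$.

For large $A$, (1.2) implies (H2) and (H3), so the theorem contains Theorems 1.1 and 1.2 of [1]. The improvements are as follows.

1. **The mass is arbitrary.** In particular, it may exceed $16\pi^2$. Under the other hypotheses of [1] there is no critical mass.
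2. **No smallness depends on $A$.** Only the two $L^2$ norms in (H2) must be small. If $\bar n^{\rm in}$ is independent of $z$ and $\bar u_2^{\rm in}=0$, then data of any size give a global solution for all large $A$.
3. **The $x$-dependent modes may grow with $A$, and they decay faster.** For $t\ge1$ the decay rate is of order $A$.

The third point also extends the range of data and the decay rate in [4] when $n=0$. For the Navier–Stokes equations with viscosity $\nu=A^{-1}$ near $(y,0,0)$, the $x$-dependent part of the perturbation may have $H^2$ size $\nu^{12/13}$. After time $\nu^{-1}$ it decays at a rate independent of $\nu$.

We do not remove (H2), and $\varepsilon$ depends on $K$. The result of [2] concerns a different domain and force, and neither theorem contains the other.

### Method

There are two main ideas.

First, a density depending only on $y\in\mathbb R$ disperses, whatever its mass. Once the $L^2$ norm of the density is small, diffusion dominates aggregation. Perturbations depending on $z$ can therefore grow only during a bounded time interval. Decay of bounded whole-space chemotaxis solutions is known in related settings [11]. We prove the uniform version needed here with a shifted entropy of the kind used by Nagai [10].

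Second, viscosity makes the streak $\bar u_1$ analytic in $y$. A complex shift of $y$ by $\rho$ turns $Ay\partial_x$ into a damping of strength $A\rho|k|$ on the $k$-th mode in $x$. This damping absorbs the whole interaction with the streak, so no variable-coefficient linear theory is needed. We implement the shift by an exponential Fourier weight, in the spirit of Foias–Temam [9] and of complex deformation in spectral theory [12]. Our anisotropic space-time norms are adapted from [4], and the splitting of $\bar u_1$ is that of [8, 1].

Throughout, $C$ and the constants implicit in $\lesssim$ and $\approx$ are absolute, and $A\ge3$.

## 2. Local theory and decomposition

Put $c[\psi]=(1-\Delta)^{-1}\psi$. The Hölder, Sobolev and Agmon inequalities give

$$
\|\varphi\nabla c[\psi]\|\lesssim\min\Big\{\|\varphi\|^{\frac12}\|\varphi\|_{H^1}^{\frac12}\|\psi\|,\ \ \|\varphi\|\|\psi\|^{\frac12}\|\psi\|_{H^1}^{\frac12},\ \ \|\varphi\|\|\nabla\psi\|\Big\}.\tag{2.1}
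$$

The first bound uses $L^3\times L^6$, and the other two use $L^2\times L^\infty$.

Let $\mathbb P$ be the Leray projection, and set

$$\mathcal L=\partial_t+Ay\partial_x-\Delta,\qquad \mathcal Ku=A(2\nabla\Delta^{-1}\partial_xu_2-u_2e_1).$$

The velocity equation reads $\mathcal Lu=\mathcal Ku+\mathbb P(ne_2-u\cdot\nabla u)$.

The operator $\mathcal K$ is bounded on every $H^s$, and $\mathcal L$ satisfies the usual parabolic energy estimates on bounded time intervals. The standard contraction argument, using (2.1) and the algebra property of $H^2$, gives a unique maximal strong solution

$$n\in C([0,T];L^2)\cap L^2(0,T;H^1),\qquad u\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad T<T_{\max}.$$

Nonnegativity and mass are preserved, and the solution continues while $\|n\|+\|u\|_{H^2}$ stays bounded. Energy estimates give

$$
\begin{aligned}
\tfrac d{dt}\|u\|_{H^2}^2&\lesssim(A+\|u\|_{L^\infty}^2)\|u\|_{H^2}^2+\|n\|_{H^1}^2,\\
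\tfrac d{dt}\|n\|_{H^2}^2&\lesssim(A+\|u\|_{H^2}^2+\|n\|_{H^1}^2)\|n\|_{H^2}^2 .
\end{aligned}
$$

Thus $H^2$ regularity of $n$ persists. Moreover, $T_{\max}<\infty$ is impossible if

$$n\in L^\infty L^2\cap L^2H^1\quad\text{and}\quad u\in L^2L^\infty\qquad\text{on }(0,T_{\max}).\tag{2.2}$$

Let $v=(0,\bar u_2,\bar u_3)$. It is divergence free, so $\Pi v_2=0$. Define $w\in C([0,T];H^3)$ by

$$\partial_tw+v\cdot\nabla w-\Delta w=-v_2,\qquad w(0)=0.\tag{2.3}$$

Put $r=\bar u_1-Aw$ and $U=re_1+v$, so that $u=Awe_1+U+\tilde u$. Set

$$G=\tilde u\tilde n+\tilde n\nabla\tilde c,\qquad H=\tilde u\otimes\tilde u,\qquad R=\nabla\cdot H=\tilde u\cdot\nabla\tilde u .$$

The averaged equations are

$$
\begin{aligned}
\partial_t\bar n-\Delta\bar n&=-\nabla\cdot(v\bar n+\bar n\nabla\bar c+\bar G),\\
\partial_tv-\Delta v&=\mathbb P\big(\bar ne_2-v\cdot\nabla v-(0,\bar R_2,\bar R_3)\big),\\
\partial_tr-\Delta r&=-v\cdot\nabla r-\bar R_1 .
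\end{aligned}\tag{2.4}
$$

The remaining modes satisfy

$$
\begin{aligned}
\mathcal L\tilde n&=-Aw\partial_x\tilde n-\nabla\cdot\big(U\tilde n+\tilde u\bar n+\tilde n\nabla\bar c+\bar n\nabla\tilde c+\tilde G\big),\\
(\mathcal L-\mathcal K)\tilde u&=\mathbb P\big(\tilde ne_2-AF_w-U\cdot\nabla\tilde u-\tilde u\cdot\nabla U-\tilde R\big),
\end{aligned}\tag{2.5}
$$

where $F_w=w\partial_x\tilde u+(\tilde u\cdot\nabla w)e_1$.

## 3. The averaged system at arbitrary mass

**Lemma 1.** Let $N(t,y)\ge0$ solve

$$N_t=N_{yy}-(NS_y)_y,\qquad S=(1-\partial_y^2)^{-1}N,$$

with initial $L^1(\mathbb R)$ and $L^2(\mathbb R)$ norms at most $K$, where $K\ge1$. Then $N$ is global and $\|N(t)\|_{L^2(\mathbb R)}\le K^{3/2}$. For each $\theta\in(0,1)$ there is $T_*=T_*(K,\theta)$ such that $\|N(t_*)\|_{L^2(\mathbb R)}\le\theta$ for some $t_*\in[1/\theta,T_*]$.

*Proof.* In this proof all norms are over $\mathbb R$. Since $S=\frac12e^{-|y|}*N$ and mass is conserved,

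$$0\le S\le K/2,\qquad \|S_y\|_{L^\infty}\le K/2,\qquad \|S_y\|\le K/2 .$$

The inequality $\|\varphi\|_{L^\infty}^2\le\|\varphi\|\|\varphi_y\|$ gives $\|N\|^6\le K^4\|N_y\|^2$. Hence

$$\tfrac d{dt}\|N\|^2\le\tfrac14K^2\|N\|^2-\|N_y\|^2\le\tfrac14K^2\|N\|^2-K^{-4}\|N\|^6 .$$

This proves the uniform bound and global existence.

Let $L\ge2/\theta$ and $a=1/L$. Define

$$E=\int\Big[(N+a)\log\Big(1+\frac Na\Big)-N-\frac12NS\Big]dy,\qquad Q=\log\Big(1+\frac Na\Big)-S,\qquad J=\int(N+a)Q_y^2\,dy .$$

We have

$$0\le(N+a)\log(1+N/a)-N\le N\log(1+N/a)\le N\log L+N^2.$$

Therefore $E\ge-K^2/4$ and $E(0)\le K\log L+K^2$.

The equation can be written $N_t=\big((N+a)Q_y+aS_y\big)_y$. Testing with $Q$ gives

$$E'=-J-a\int S_yQ_y\,dy\le-\tfrac12J+\tfrac a2\|S_y\|^2\le-\tfrac12J+\frac{K^2}{8L}.$$

It follows that $\int_0^LJ\,dt\le3K^2(1+\log L)$. Thus some $t_*\in[L/2,L]$ satisfies $J(t_*)\le6K^2(1+\log L)/L$.

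At this time put $\psi=((N+a)e^{-S})^{1/2}$ and $\chi=(\psi-\sqrt a)_+$. Since $\psi_y=\frac12\psi Q_y$, we have $\|\chi_y\|^2\le J/4$. Also $\chi\le\sqrt N$. Hence $\|\chi\|_{L^\infty}^2\le\frac12\sqrt{KJ}$, and

$$N(t_*)\le e^{K/2}\psi^2\le e^{K/2}\Big(\frac2L+\sqrt{KJ(t_*)}\Big).$$

The right side tends to zero as $L\to\infty$, uniformly over the data. Since $\|N\|^2\le K\|N\|_{L^\infty}$, it suffices to take $T_*=L$ large. ∎

Let $N$ be this solution with initial value $\Pi n^{\rm in}$. Define

$$b=e^{t\partial_y^2}\Pi u_3^{\rm in},\qquad \sigma=\bar n-N,\qquad V=v-be_3,\qquad K_0=8K^{3/2}.$$

**Proposition 2.** Assume (H1), and let $\delta\in(0,1)$. There is $\varepsilon_1=\varepsilon_1(K,\delta)\in(0,1)$ with the following property. If $T<T_{\max}$ and

$$\|\sigma(0)\|+\|V(0)\|+\|G\|_{L^2(0,T;L^2)}+\|H\|_{L^2(0,T;L^2)}\le\varepsilon_1,$$

then on $[0,T]$

$$\|\bar n\|\le K_0,\qquad \|V\|+\|w\|\le\delta,\qquad \|r\|\le2K.\tag{3.1}$$

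Moreover, there is $t_*\ge1$, independent of $T$ and bounded in terms of $K$ and $\delta$, such that $\|\bar n(t_*)\|\le\delta$ if $t_*\le T$.

*Proof.* We will take $\theta$ small in terms of $K$ and $\delta$. Let $t_*,T_*$ be given by Lemma 1. Equations (2.4) imply

$$\tfrac12\tfrac d{dt}\|\sigma\|^2+\|\nabla\sigma\|^2=\langle NV+\sigma\nabla\bar c+N\nabla c[\sigma]+\bar G,\nabla\sigma\rangle,\tag{3.2}$$

$$\tfrac12\tfrac d{dt}\|V\|^2+\|\nabla V\|^2=-\langle b_yV_2,V_3\rangle+\langle\bar n,V_2\rangle+\langle\bar H,\nabla V\rangle.\tag{3.3}$$

*Times $t\le t_*$.* Put $Y=\|\sigma\|^2+\|V\|^2$ and $Y_1=\|\nabla\sigma\|^2+\|\nabla V\|^2$. As long as $Y\le1$, we have $\|\bar n\|\le2\pi K^{3/2}+1\le K_0$.

Since $N$ depends only on $y$, we have $\|NV\|\lesssim\|N\|\|V\|^{1/2}\|\partial_yV\|^{1/2}$. Together with (2.1), this bounds the $L^2$ norms of the first three fluxes in (3.2) by $CK_0Y^{1/4}(Y+Y_1)^{1/4}$.

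In (3.3), $\|b_y\|_{L^\infty}\lesssim K$. Also $\langle\bar n,V_2\rangle=\langle\sigma,V_2\rangle$, because $\Pi V_2=0$. Young's inequality now gives

$$Y'+Y_1\le C_KY+C(\|G\|^2+\|H\|^2).$$

Choose $\varepsilon_1\le\theta$ with $Ce^{C_KT_*}\varepsilon_1^2\le\theta^2$. By Gronwall's inequality and continuity,

$$Y(t)+\int_0^tY_1\,ds\le\theta^2\qquad\text{for }t\le\min(t_*,T).$$

*Times $t\ge t_*$.* We have $\|\bar n(t_*)\|\lesssim\theta$. By the last bound in (2.1),

$$\tfrac12\tfrac d{dt}\|\bar n\|^2+\|\nabla\bar n\|^2\le C\|\bar n\|\|\nabla\bar n\|^2+\|G\|\|\nabla\bar n\| .$$

For small $\theta$, a continuity argument yields

$$\sup_{[t_*,T]}\|\bar n\|^2+\int_{t_*}^T\|\nabla\bar n\|^2dt\lesssim\theta^2 .$$

Since $t_*\ge1/\theta$, we may also assume that $\|b_y(t)\|_{L^\infty}\le CKt^{-3/4}\le\frac14$ for $t\ge t_*$. Using $\Pi V_2=0$ and Poincaré's inequality in $z$, we get

$$|\langle b_yV_2,V_3\rangle|\le\tfrac14\|\partial_zV_2\|\|\partial_zV_3\|,\qquad |\langle\bar n,V_2\rangle|\le\|\partial_z\bar n\|\|\partial_zV_2\| .$$

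Thus (3.3) gives $\frac d{dt}\|V\|^2+\|\nabla V\|^2\lesssim\|\nabla\bar n\|^2+\|H\|^2$. Combining the two time ranges,

$$\sup_{[0,T]}\|V\|^2+\int_0^T\|\nabla V\|^2dt\lesssim\theta^2 .$$

Finally, $|\langle v_2,w\rangle|\le\|\partial_zV_2\|\|\partial_zw\|$, so (2.3) gives $\frac d{dt}\|w\|^2\le\|\nabla V\|^2$. Similarly, $\frac d{dt}\|r\|^2\le\|H\|^2$. All assertions follow for $\theta$ small enough. ∎

## 4. Weighted linear and product estimates

We use the unitary Fourier transform, with frequency $\xi=(k,\eta,l)\in\mathbb Z\times\mathbb R\times\mathbb Z$. Put

$$\langle\xi\rangle=(1+|\xi|^2)^{1/2},\qquad [k]=\max(1,|k|),\qquad h=\max\big(1,\sqrt{k^2+l^2}\big).$$

For a vector $F$ and a function $\alpha$ of $\xi$, define

$$|F|_D=[k]|F_1|+h|F_2|+h|F_3|,\qquad \|\alpha\|_\star^2=\sum_{k,l}\Big(\int|\alpha|\,d\eta\Big)^2 .$$

Fix $0<t_0\le24^{-6}$. No implicit constant in this section depends on $t_0$. Set

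$$\tau=\min(t,t_0),\qquad \rho=\tau^{2/3},\qquad \gamma=\tfrac3{10}A\tau^{5/3},\qquad \mu=\frac1{16}\int_0^t(A^{2/3}+A\rho)\,ds,$$

$$\Phi=\min\big(|\rho\eta+\gamma k|,A^2\big),\qquad W(t,\xi)=\exp\big(\Phi+\mu\mathbf 1_{k\ne0}\big).$$

The weight $W$ is continuous, bounded on bounded time intervals, and equal to $1$ at $t=0$. It satisfies

$$W(t,\xi+\xi')\le W(t,\xi)W(t,\xi').\tag{4.1}$$

We write $\varphi^W=W|\hat\varphi|$, componentwise for vectors.

For $k\neq0$ let

$$m_0=h+(\eta\operatorname{sgn}k)_+,\qquad m=m_0+A^{-1/3}|\eta|,$$

$$\lambda^2=|\xi|^2+(A|k|)^{2/3},\qquad \Lambda^2=\lambda^2+A\rho|k| .$$

For $\alpha(t,\xi)$ supported in $k\ne0$, with time norms over $(0,T)$, define

$$\|\alpha\|_X=\|\alpha\|_{L^\infty L^2}+\|\Lambda\alpha\|_{L^2L^2}+\frac{A^{1/2}}{\log A}\Big(\int_0^T\big\||k|^{1/2}|\xi|^{-1}\alpha\big\|_\star^2\,dt\Big)^{1/2}.$$

By Cauchy–Schwarz in $\eta$, always $\|\alpha\|_\star\lesssim\|\langle\xi\rangle\alpha\|$. If $\alpha$ is supported in $k\ne0$, then $\Lambda^2\ge|\xi|^2+A^{2/3}$ gives

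$$\|\alpha\|_\star+\|\alpha\|^{1/2}\|\langle\xi\rangle\alpha\|^{1/2}\lesssim A^{-1/6}\|\Lambda\alpha\|.\tag{4.2}$$

**Lemma 3.** Suppose all functions below have zero $x$-average.

(a) If $\mathcal L\varphi=F$, then

$$\|\varphi^W\|_X\lesssim\|\varphi(0)\|+\|\Lambda^{-1}F^W\|_{L^2L^2}.$$

(b) If $\nabla\cdot u=0$ and $(\mathcal L-\mathcal K)u=\mathbb PF$, then

$$\big\|m|u^W|_D\big\|_X\lesssim\|u(0)\|_{H^2}+\big\|\Lambda^{-1}m|F^W|_D\big\|_{L^2L^2}.$$

*Proof.* By symmetry assume $k>0$. We work along the characteristics $\eta(t)=\eta(0)-Akt$. A dot denotes the derivative along them.

*Step 1: the weight.* We claim that for $s\le t$,

$$\big(1+A^{2/3}(t-s)\big)\frac{W(t)}{W(s)}\,e^{-\int_s^t|\xi|^2}\lesssim e^{-\frac18\int_s^t\Lambda^2}.\tag{4.3}$$

Let $\phi=\rho\eta+\gamma k$. Then

$$\dot\phi=\dot\rho\eta-(A\rho-\dot\gamma)k,\qquad 0\le\dot\gamma\le\tfrac12A\rho.$$

There are three regions.

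- If $0<\phi<A^2$, then $\dot\Phi\le\dot\rho|\eta|-\frac12A\rho k$.
- If $\phi\le0$, then $|\eta|\ge\frac3{10}A\tau k$. Hence $A\rho k=\tau^{1/6}(A\tau k)^{1/2}(Ak)^{1/2}\le2t_0^{1/6}\lambda^2$.
- If $\phi\ge A^2$, then $|\xi|\ge A$, because $\rho+\gamma\le A$. Hence $A\rho k\le\rho|\xi|^2\le t_0^{1/6}\lambda^2$.

In the last two regions we use $\dot\Phi\le|\dot\phi|\le\dot\rho|\eta|+A\rho k$. Since $3t_0^{1/6}\le\frac18$, we obtain almost everywhere

$$\dot\Phi\le\dot\rho|\eta|-\tfrac12A\rho k+\tfrac18\lambda^2\le2\dot\rho^2-\tfrac12A\rho k+\tfrac14\lambda^2 .$$

Here $\int_0^\infty\dot\rho^2dt\le1$.

With $\ell=(Ak)^{2/3}(t-s)$ we have $\int_s^t|\xi|^2\ge\ell^3/12\ge\ell-2$. Thus $\int_s^t|\xi|^2\ge\frac12\int_s^t\lambda^2-1$, and

$$\Phi(t)-\Phi(s)-\int_s^t|\xi|^2\le3-\frac14\int_s^t\Lambda^2 .$$

Finally, $\dot\mu\le\Lambda^2/16$ and $1+A^{2/3}(t-s)\le16\exp(\frac1{16}\int_s^t\Lambda^2)$. This proves (4.3).

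*Step 2: the inviscid propagator.* Let a vector $a(t)$ with $\xi\cdot a=0$ solve

$$\dot a=A\big(2k\xi|\xi|^{-2}-e_1\big)a_2 .$$

The quantities $q=|\xi|^2a_2$ and $\omega=la_1-ka_3$ satisfy $\dot q=0$ and $\dot\omega=-Alq/|\xi|^2$. The identities

$$h^2a_1=l\omega-k\eta a_2,\qquad h^2a_3=-k\omega-l\eta a_2,\qquad \eta a_2=-ka_1-la_3$$

show that

$$|a|_D\approx|\xi||a_2|+\frac kh|\omega| .\tag{4.4}$$

The ratio $m_0/|\xi|$ is comparable to $\vartheta=h/(h+\max(-\eta,0))$, which is nonincreasing in time. So is $m_0$. Moreover,

$$\frac kh|\omega(t)-\omega(s)|\le|q|\int_{\eta(t)}^{\eta(s)}\frac{d\eta}{h^2+\eta^2}\lesssim\frac{\vartheta(s)|q|}{m_0(t)} .$$

Indeed, if $\eta(s)\ge0$, the integral is $\lesssim1/m_0(t)$. If $\eta(s)<0$, it is $\lesssim1/(h+|\eta(s)|)$, and $m_0(t)=h$. Consequently

$$m_0(t)|a(t)|_D\lesssim m_0(s)|a(s)|_D .$$

We also have

$$\frac m{m_0}(t)\le2+A^{-1/3}\frac{\max(-\eta(s),0)}h+A^{2/3}(t-s)\le\big(2+A^{2/3}(t-s)\big)\frac m{m_0}(s).$$

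Therefore

$$m(t)|a(t)|_D\lesssim\big(1+A^{2/3}(t-s)\big)\,m(s)|a(s)|_D .\tag{4.5}$$

*Step 3: integration.* The projection satisfies

$$|\widehat{\mathbb PF}|_D\le|\hat F|_D+3h\,|\xi\cdot\hat F|/|\xi|\le4|\hat F|_D.$$

In case (b), let $\alpha=m|u^W|_D$ and $\beta=m|F^W|_D$. In case (a), let $\alpha=\varphi^W$ and $\beta=F^W$. Duhamel's formula, (4.3) and (4.5) give $\alpha\lesssim\psi$, where

$$\dot\psi+\tfrac18\Lambda^2\psi=\beta,\qquad \psi(0)=\alpha(0).$$

Multiplying by $\psi$, we get on each characteristic

$$\sup_t\psi^2+\int_0^T\Lambda^2\psi^2dt\lesssim\alpha(0)^2+\int_0^T\Lambda^{-2}\beta^2dt .\tag{4.6}$$

Integration over the initial frequencies bounds the first two terms of $\|\psi\|_X$.

For the third term, note that $\int_{|\eta|\le Ak}|\xi|^{-1}d\eta\lesssim\log A$. By Cauchy–Schwarz,

$$\Big(\int\frac{k^{1/2}}{|\xi|}\psi\,d\eta\Big)^2\lesssim\log A\int_{|\eta|\le Ak}\frac k{|\xi|}\psi^2d\eta+\frac1A\int\psi^2d\eta .$$

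On each characteristic, $\int\mathbf 1_{|\eta|\le Ak}\,k|\xi|^{-1}dt\lesssim A^{-1}\log A$. Hence (4.6) bounds the third term as well. In case (b), $\|\alpha(0)\|\lesssim\|u(0)\|_{H^2}$, since $m\le3|\xi|$. ∎

**Lemma 4.** Let $d$ be one of the multipliers $1$, $[k]$, $h$. For scalar functions $\varphi,\psi$, put $\alpha=[k]^{1/2}h\,\varphi^W$ and $\beta=d\,\psi^W$. Then

$$\|d\,(\varphi\psi)^W\|\lesssim\min\big\{\|\alpha\|_\star\|\beta\|,\ \|\alpha\|\|\beta\|_\star\big\}.$$

*Proof.* Let $p=(p_1,p_3)$ and $q=(q_1,q_3)$ be the $(k,l)$ frequencies of the two factors. By (4.1) and the subadditivity of $d$, the function $d(\varphi\psi)^W$ is bounded by the convolution of $\alpha$ and $\beta$ with the kernel

$$\Gamma(p,q)=\frac1{[p_1]^{1/2}h_p}\Big(1+\frac{[p_1]}{[q_1]}+\frac{h_p}{h_q}\Big).$$

Since $\sum_lh^{-2}\lesssim[k]^{-1}$, we have, uniformly in $j\in\mathbb Z^2$,

$$\sum_{p+q=j}\Gamma^2\lesssim\sum_{p_1+q_1=j_1}\Big(\frac1{[p_1]^2}+\frac1{[q_1]^2}+\frac1{[p_1][q_1]}\Big)\lesssim1 .$$

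Apply Young's inequality $L^1*L^2\subset L^2$ in $\eta$, and then Cauchy–Schwarz in $p$. ∎

The bounds (2.1) also hold with any submultiplicative Fourier weight inserted in every norm. To see this, replace the two factors by the functions with Fourier transforms $\varphi^W$ and $(\nabla c[\psi])^W$. The proof of (2.1) uses only their $H^s$ norms.

## 5. Proof of the theorem

Define

$$f=m|\tilde u^W|_D,\qquad g=\tilde n^W,\qquad \mathcal X(T)=\|f\|_X+\|g\|_X,$$

$$Z(t)=\|\bar n^W\|+\|h\langle\xi\rangle v^W\| .$$

Both $\mathcal X$ and $Z$ are finite and continuous before $T_{\max}$.

We choose the constants in the following order:

1. $K_1=C_1K_0$, where $C_1$ is a large absolute constant.
2. $t_0\le24^{-6}$ such that $K_1^3t_0^{1/12}\le\kappa$, where $\kappa$ is a small absolute constant.
3. $\delta\le t_0^2$, small in terms of $K_1$ and $\kappa$.
4. $\varepsilon$ small and $A_0$ large, in terms of all the preceding constants.

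Assume that on $[0,T]$, with $T<T_{\max}$,

$$\sup_{[0,T]}Z\le K_1,\qquad \mathcal X(T)\le\frac{A^{1/12}}{\log A}.\tag{5.1}$$

These bounds hold strictly at $T=0$. We will improve both by a factor of two.

### Step 1. Interactions between nonzero modes

The definitions and (4.4) give the pointwise bounds

$$
\begin{gathered}
{[k]}^{1/2}h\,|\tilde u^W|+|(\partial_x\tilde u)^W|_D+|(\partial_z\tilde u)^W|_D\lesssim f,\\
{[k]}^{1/2}h\,\tilde u_2^W\lesssim|k|^{1/2}|\xi|^{-1}f,\qquad |(\partial_y\tilde u)^W|_D\le\min(A^{1/3},\Lambda)\,f .
\end{gathered}\tag{5.2}
$$

Write $R=(\tilde u_1\partial_x+\tilde u_3\partial_z)\tilde u+\tilde u_2\partial_y\tilde u$. Lemma 4 and the weighted form of (2.1) yield

$$\big\||R^W|_D\big\|\lesssim\|f\|_\star\|f\|+A^{1/3}\big\||k|^{1/2}|\xi|^{-1}f\big\|_\star\|f\|,$$

$$\|H\|\lesssim\|f\|_\star\|f\|,\qquad \|G^W\|\lesssim\|f\|_\star\|g\|+\|g\|^{3/2}\|\langle\xi\rangle g\|^{1/2}.$$

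By (4.2) and the definition of $X$,

$$\big\||R^W|_D\big\|_{L^2L^2}+\|H\|_{L^2L^2}+\|G^W\|_{L^2L^2}\lesssim A^{-1/6}(\log A)\,\mathcal X^2\le\frac1{\log A}.\tag{5.3}$$

At time zero, incompressibility and interpolation give

$$\|V_3\|\le\|\partial_zv_3\|=\|\partial_yv_2\|\le(\varepsilon K)^{1/2}.$$

Thus, for small $\varepsilon$ and large $A_0$, Proposition 2 applies and (3.1) holds on $[0,T]$. We may also assume that the left side of (5.3) is at most $1$.

### Step 2. Weighted bounds for the averages

Fix $t\in(0,T]$ and put $t'=t-\tau(t)$. Then either $t'=0$ or $t-t'=t_0$. On the window $I=[t',t]$, and for $k=0$, use the submultiplicative weight

$$W'(s,\xi)=\exp\min\big((s-t')^{2/3}|\eta|,A^2\big).$$

It satisfies $W'(t')=1$, $W'\le W$ on $I$, and $W'(t)=W(t)$.

For $s_1\le s$ in $I$,

$$\log\frac{W'(s)}{W'(s_1)}\le(s-s_1)^{1/2}|\eta|\le\tfrac12+\tfrac12(s-s_1)\eta^2 .$$

Hence every $x$-independent solution of $\partial_t\varphi-\Delta\varphi=F$ satisfies

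$$\varphi^{W'}(s)\lesssim e^{-(s-t')\langle\xi\rangle^2/2}|\hat\varphi(t')|+\int_{t'}^se^{-(s-s_1)\langle\xi\rangle^2/2}F^{W'}(s_1)\,ds_1 .\tag{5.4}$$

The integral term, which we call $\mathcal D$, obeys the usual heat estimate

$$\|\langle\xi\rangle\mathcal D\|_{L^\infty(I;L^2)}+\|\langle\xi\rangle^2\mathcal D\|_{L^2(I;L^2)}\lesssim\|F^{W'}\|_{L^2(I;L^2)} .$$

The same estimate holds with any fixed Fourier multiplier inserted on both sides.

*The density.* Let

$$P=\|\bar n^{W'}\|_{L^\infty(I;L^2)}+\|\langle\xi\rangle\bar n^{W'}\|_{L^2(I;L^2)}.$$

Lemma 4 and (2.1) give

$$\|(v\bar n)^{W'}\|\lesssim K_1^2,\qquad \|(\bar n\nabla\bar c)^{W'}\|\lesssim K_1^{3/2}\|\langle\xi\rangle\bar n^{W'}\|^{1/2}.$$

By (2.4), (3.1) and (5.3),

$$P\lesssim K_0+t_0^{1/2}K_1^2+t_0^{1/4}K_1^{3/2}P^{1/2}+1 .$$

The choice of $t_0$ gives $P\lesssim K_0$.

*The velocity $v$.* Lemma 4 with $d=h$ gives $\|h(v\cdot\nabla v)^{W'}\|\lesssim K_1^2$.

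If $t'=0$, the initial term in (5.4) contributes at most $CK$ to $\|h\langle\xi\rangle v^W(t)\|$. If $t'>0$, write $v(t')=b(t')e_3+V(t')$. The contribution is then at most $C(K+t_0^{-1}\delta)$. Thus

$$\|h\langle\xi\rangle v^W(t)\|\lesssim K+t_0^{-1}\delta+P+t_0^{1/2}K_1^2+1\lesssim K_0 .$$

The implicit constants do not depend on $C_1$. Taking $C_1$ large, we obtain

$$\sup_{[0,T]}Z\le K_1/2.\tag{5.5}$$

Since $\eta\hat v_2=-l\hat v_3$, we also have $\|\langle\xi\rangle^2v_2^W\|\lesssim K_1$. Split frequencies at $\langle\xi\rangle=L\ge1$. Using $\|v_2\|\le\delta$ and $W\le e^{|\eta|}$ for $k=0$, we find

$$\|hv_2^W\|_\star\lesssim L^{3/2}e^L\delta+L^{-1/2}K_1 .$$

Choose $L$ large and then $\delta$ small, so that

$$\|hv_2^W\|_\star\le\kappa.\tag{5.6}$$

*The component $r$.* Lemma 4 gives $\|(v\cdot\nabla r)^W\|\lesssim K_1\|\langle\xi\rangle r^W\|$. Hence

$$\|\langle\xi\rangle r^W(t)\|\lesssim t_0^{-1/2}K+t_0^{1/2}K_1\sup_{[0,T]}\|\langle\xi\rangle r^W\|+1 .$$

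Take the supremum over $t$ and absorb the middle term. For a constant $K_2$ depending only on $K$, we conclude that

$$\|\bar n^W\|+\big\|\langle\xi\rangle|U^W|_D\big\|\le K_2 .\tag{5.7}$$

*The streak $w$.* Put

$$\Sigma(t)=\sup_{s\le t}\|\langle\xi\rangle^2w^W(s)\|_\star.$$

This is finite because $w\in C([0,T];H^3)$. By Cauchy–Schwarz in $\eta$,

$$\big\|\langle\xi\rangle^je^{-s\langle\xi\rangle^2/2}\alpha\big\|_\star\lesssim s^{-j/2-1/4}\|\alpha\|,\qquad j=0,1,2 .$$

Lemma 4 and the Leibniz rule give $\|\langle\xi\rangle(v\cdot\nabla w)^W\|\lesssim K_1\Sigma$.

Apply (5.4) to (2.3). Use $j=2$ for the initial term, $j=0$ for $v_2$, and $j=1$ for $v\cdot\nabla w$. Since $w(0)=0$, we get

$$\Sigma(t)\lesssim t_0^{-5/4}\delta\,\mathbf 1_{t>t_0}+K_1\tau^{3/4}+K_1t_0^{1/4}\Sigma(t).$$

As $\delta\le t_0^2$, it follows that

$$\Sigma(t)\lesssim K_1\tau^{3/4}\le K_1t_0^{1/12}\rho(t)\le\kappa\rho(t).\tag{5.8}$$

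### Step 3. The nonzero modes

We apply Lemma 3 to (2.5) and estimate each forcing term.

*Terms containing the streak.* Write $\xi=\zeta+\xi'$, where $\zeta=(0,\zeta_2,\zeta_3)$ is the frequency of $w$. Put $h'=h(\xi')$. Then

$$h(\xi)\le h'+|\zeta|,\qquad m(\xi)\le m(\xi')+3|\zeta|,\qquad m(\xi')\ge h' .$$

The term $(\tilde u\cdot\nabla w)e_1$ contains only $\tilde u_2$ and $\tilde u_3$. These carry the weight $h'$ in $|\cdot|_D$, while the first component of the output carries the weight $|k|$. Therefore

$$m|F_w^W|_D(\xi)\lesssim|k|\sum_{\zeta_3}\int\Big(1+\frac{|\zeta|}{h'}\Big)^2w^W(\zeta)\,f(\xi-\zeta)\,d\zeta_2 .$$

Now

$$\Big(1+\frac{|\zeta|}{h'}\Big)^2\lesssim\langle\zeta\rangle^2\Big(\frac1{[\zeta_3]}+\frac1{h'}\Big),$$

and the last factor is square summable in $\zeta_3$, uniformly in $\xi$. Young's inequality in $\eta$ and Cauchy–Schwarz in $\zeta_3$ give, for each fixed $k$,

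$$\big\|m|F_w^W|_D\big\|_{L^2_{\eta,l}}\lesssim|k|\,\Sigma\,\|f\|_{L^2_{\eta,l}},\qquad \|(w\partial_x\tilde n)^W\|_{L^2_{\eta,l}}\lesssim|k|\,\Sigma\,\|g\|_{L^2_{\eta,l}} .$$

By (5.8) and $\Lambda^2\ge A\rho|k|$,

$$A\big\|\Lambda^{-1}m|F_w^W|_D\big\|+A\|\Lambda^{-1}(w\partial_x\tilde n)^W\|\lesssim\kappa\big(\|\Lambda f\|+\|\Lambda g\|\big).\tag{5.9}$$

*The other velocity terms.* For these we use only $m\le3\Lambda$. Lemma 4, (5.2), (5.6) and (5.7) give

$$\big\||(\tilde u\cdot\nabla U)^W|_D\big\|+\big\||(r\partial_x\tilde u+v_3\partial_z\tilde u)^W|_D\big\|\lesssim K_2\|f\|_\star\lesssim K_2A^{-1/6}\|\Lambda f\|,$$

$$\big\||(v_2\partial_y\tilde u)^W|_D\big\|\lesssim\|hv_2^W\|_\star\|\Lambda f\|\le\kappa\|\Lambda f\| .$$

The buoyancy term satisfies $|(\tilde ne_2)^W|_D=hg\le\Lambda g$. The term $\tilde R$ is covered by (5.3).

*The other density terms.* These are in divergence form, and $|\xi|\le\Lambda$. Lemma 4, (2.1) and (4.2) give

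$$
\begin{aligned}
\big\|(U\tilde n+\tilde u\bar n+\tilde n\nabla\bar c+\bar n\nabla\tilde c)^W\big\|
&\lesssim K_2\big(\|g\|_\star+\|f\|_\star+\|g\|^{1/2}\|\langle\xi\rangle g\|^{1/2}\big)\\
&\lesssim K_2A^{-1/6}\big(\|\Lambda f\|+\|\Lambda g\|\big).
\end{aligned}
$$

The term $\tilde G$ is covered by (5.3).

By (5.1), $A^{-1/6}(\log A)\mathcal X^2\le A^{-1/12}\mathcal X$. Put $\kappa'=\kappa+K_2A^{-1/6}+A^{-1/12}$. Lemma 3 now yields

$$\|g\|_X\lesssim B+\kappa'\mathcal X,\qquad \|f\|_X\lesssim B+\|g\|_X+\kappa'\mathcal X .$$

Substitute the first inequality into the second. For small $\kappa$ and large $A_0$, we obtain

$$\mathcal X(T)\le CB\le CA^{1/13}\le\frac{A^{1/12}}{2\log A}.\tag{5.10}$$

### Step 4. Conclusion

By (5.5), (5.10) and continuity, all the preceding bounds hold for every $T<T_{\max}$.

Suppose $T_{\max}<\infty$. The bounds on $P$ and $g$ give $n\in L^\infty L^2\cap L^2H^1$. Since $([k]h)^{-1}\in\ell^2(\mathbb Z^2)$,

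$$\|\tilde u\|_{L^\infty}\lesssim\|f\|_\star\lesssim\|\Lambda f\|,\qquad \|v\|_{L^\infty}\lesssim K_1,\qquad \|w\|_{L^\infty}\lesssim\Sigma .$$

The forcing in the equation for $r$ lies in $L^2L^2$, so $r\in L^2H^2$. Thus $u\in L^2L^\infty$ and (2.2) holds, which is a contradiction. The solution is global.

Estimate (1.4) follows from (5.10), because $W\ge e^{\mu}$ for $k\ne0$ and

$$\int_0^t\rho\,ds\ge\tfrac35t_0^{2/3}\,t\min(t,1)^{2/3}.$$

The velocity bound in (1.3) follows from (3.1) and (5.5).

It remains to prove the decay of $\bar n$. At the time $t_*\ge1$ of Proposition 2, estimate (1.4) gives $\|n(t_*)\|\le2\delta$ for large $A_0$. The full density equation and (2.1) imply

$$\tfrac12\tfrac d{dt}\|n\|^2+\|\nabla n\|^2\le C\|n\|\|\nabla n\|^2 .$$

Since $\delta$ is small, $\frac d{dt}\|n\|^2+\|\nabla n\|^2\le0$ for $t\ge t_*$.

Apply the one-dimensional Nash inequality to $\Pi n$ and Poincaré's inequality to $n-\Pi n$. This gives

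$$\|n\|^2\lesssim K^{4/3}\|\nabla n\|^{2/3}+\|\nabla n\|^2 .$$

As $\|n\|\le1$ for $t\ge t_*$, we deduce $\frac d{dt}\|n\|^2\le-C^{-1}K^{-4}\|n\|^6$. Hence $\|n(t)\|\le C_K(1+t-t_*)^{-1/4}$ for $t\ge t_*$. The time $t_*$ is bounded in terms of $K$, and $\|\bar n\|\le K_0$ before it. This proves (1.3) and completes the proof. ∎

The exponent $1/13$ in (H3) was used only through the inequality $1/13<1/12$. Any exponent below $1/12$ works, with $A_0$ depending on it.
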